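\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rs}{rs}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\JJ}{\mathfrak{J}}

\title{The joints problem for matroids in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that $L$ lines in a simple matroid form at most $14 L^{3/2+1/(2^{n-1}-2)}$ joints of dimension $n$, and that for every fixed $n$ they can form $\Omega(L^{3/2}/\sqrt{\log L})$ such joints. So the exponent of the problem converges to $3/2$, exponentially fast in $n$. For $n=3$, we show that the maximal number of joints is within a factor of $8$ of the Ruzsa--Szemer\'edi function.
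\end{abstract}

A joint of a family of lines in $\RR^n$ is a point where $n$ of the lines meet in linearly independent directions. Guth and Katz \cite{GK} showed that $L$ lines in $\RR^3$ have $O(L^{3/2})$ joints. Kaplan, Sharir, and Shustin \cite{KSS} and Quilodr\'an \cite{Q} extended this to the sharp bound $O(L^{n/(n-1)})$ in $\RR^n$. All of these proofs use polynomials of high degree.

To find out how much can be proved from linear incidence properties alone, Guth and Suk \cite{GS} studied the same question in simple matroids. In dimension three the answer is that almost nothing can be proved: the maximal number of joints is $o(L^2)$, but it is $L^{2-o(1)}$. They asked what happens in higher dimensions, and in particular whether $L^{2-\eps}$ joints are still possible. For each $n \ge 4$, their upper bound and the examples in $\RR^n$ leave the exponent anywhere between $\frac{n}{n-1}$ and $2$.

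We confine the exponent to an interval of exponentially small length. In dimension $n$ it lies between
$$ \frac32 \qquad \textrm{and} \qquad \frac32 + \frac{1}{2^{n-1}-2}. $$
For $n = 4,5,6,7$, the right endpoint is $5/3$, $11/7$, $23/15$, $47/31$. So in high dimensions the exponent tends neither to $2$ nor, as it does in $\RR^n$, to $1$. It tends to exactly $3/2$. The matroid axioms give a power saving in every dimension $n \ge 4$, and yet in no dimension do they imply the Euclidean bound. We do not determine the exponent for any individual $n \ge 4$.

The reason for the number $3/2$ is as follows. A flat which contains two lines also contains every line that meets them in two different points. With well over $L^{3/2}$ joints, such transversals are plentiful, and we show that the number of joints in a flat can be roughly squared, after normalization, each time the rank goes up by one. This cannot go on for long, because a flat of rank at most $n$ contains at most $L$ joints. With slightly fewer than $L^{3/2}$ joints, transversals can be so scarce that a random configuration extends to a matroid.

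We also sharpen the three-dimensional theorem of \cite{GS}. Its two halves come from the two classical bounds for the Ruzsa--Szemer\'edi problem. We show that the two problems have the same answer up to a constant factor.

The matroid in \cite{GS}, whose verification there is due to Santos, is essentially the simplest case of our construction. To reach higher rank we adapt Hrushovski's method of minimizing a predimension \cite{H}; see \cite{E} for its meaning in matroid theory and \cite{BS} for its connection with sparse random graphs. The growth of a flat by transversals resembles two-neighbor bootstrap percolation. Small percolating sets are studied in \cite{CFKR,FKR,AK}, and the edge density $(L\log L)^{-1/2}$ of our examples is the threshold for a percolating pair found in \cite{FKR,AK}. Our proofs do not use any results from these papers.

\section{Background on matroids and joints}

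We begin with the definitions needed to state the theorems, and afterwards record two lemmas about flats.

A matroid consists of a finite set $E$ of points and an integer-valued function $\Rank$ on the subsets of $E$, satisfying three axioms.
\begin{enumerate}
\item[(R1)] $0 \le \Rank(X) \le |X|$.
\item[(R2)] If $X \subset Y$, then $\Rank(X) \le \Rank(Y)$.
\item[(R3)] $\Rank(X \cup Y) + \Rank(X \cap Y) \le \Rank(X) + \Rank(Y)$.
\end{enumerate}
This is equivalent to the definition by independent sets used in \cite{GS}; see \cite[Section 1.3]{O}. The closure $\Cl(X)$ is the unique largest set which contains $X$ and has the same rank. A flat is a set equal to its closure, and any flat containing $X$ contains $\Cl(X)$. Flats of rank $2$ and $3$ are called lines and planes. The matroid is simple if $\Rank(X) = |X|$ whenever $|X| \le 2$.

Let $\LL$ be a set of lines in a simple matroid. Following \cite{GS}, a point $x$ is an \emph{$n$-dimensional joint} of $\LL$ if it lies on $n$ lines of $\LL$ whose union has rank at least $n+1$. We call such a set of $n$ lines a \emph{frame} at $x$. Let $J_n(L)$ be the largest number of $n$-dimensional joints of a set of $L$ lines, over all simple matroids. Our main result is the following upper bound.

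\begin{theorem} \label{upper}
Let $n \ge 3$ and $\eps_n = 1/(2^{n-1}-2)$. For every $L \ge 1$,
$$ J_n(L) \le 14\, L^{3/2 + \eps_n}. $$
\end{theorem}

\noindent The second theorem shows that $3/2$ cannot be lowered, however large $n$ is. Logarithms are natural unless a base is shown.

\begin{theorem} \label{lower}
There are absolute constants $c>0$ and $L_0$ such that, whenever $L \ge L_0$ and $3 \le n \le \frac15 \log L$,
$$ J_n(L) \ge \frac{c\, L^{3/2}}{n^{5/2} \sqrt{\log L}}. $$
The examples are matroids of rank $n+1$.
\end{theorem}

Write $\alpha_n = \limsup_{L \to \infty} \log J_n(L)/\log L$ for the exponent in dimension $n$.

\begin{cor} \label{limit}
We have $3/2 \le \alpha_n \le 3/2 + \eps_n$ for all $n \ge 3$, and so $\alpha_n \to 3/2$. Moreover, if $L$ is large and $2 + \log_2 \log_2 L \le n \le \frac15 \log L$, then
$$ \frac{c\, L^{3/2}}{n^{5/2} \sqrt{\log L}} \le J_n(L) \le 28\, L^{3/2}. $$
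\end{cor}

\noindent This follows at once from the two theorems, since in the stated range $2^{n-1}-2 \ge \log_2 L$, and hence $L^{\eps_n} \le 2$.

A hypergraph is \emph{linear} if any two edges share at most one vertex. A \emph{triangle} in a linear hypergraph is a set of three edges whose pairwise intersections are three different vertices. Let $\rs(L)$ be the largest number of edges in a linear, triangle free, $3$-uniform hypergraph on $L$ vertices.

\begin{theorem} \label{three}
For every $L \ge 1$, we have $\rs(L) \le J_3(L) \le 8 \rs(L)$.
\end{theorem}

Ruzsa and Szemer\'edi \cite{RS} proved that $\rs(L) = o(L^2)$, and used Behrend's sets \cite{Be} to show that $\rs(L) \ge L^{2-o(1)}$. So Theorem \ref{three} contains both theorems of \cite{GS}, and it transfers any quantitative bound for either problem to the other.

The upper bounds are proved in Section \ref{uppersec} and the lower bounds in Section \ref{lowersec}. The upper bounds rest on the following standard facts.

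\begin{lemma} \label{flats}
Let $F$ be a flat of rank $s$ in a simple matroid, and let $l$ be a line which is not contained in $F$.
\begin{enumerate}
\item The line $l$ meets $F$ in at most one point.
\item If $l$ meets $F$, then $\Rank(F \cup l) = s+1$.
\item Each point outside $F$ lies in exactly one flat of rank $s+1$ containing $F$.
\item Two different flats of rank $s+1$ containing $F$ lie together in exactly one flat of rank $s+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two points of $l$ have closure $l$, which gives (1). In (2), the rank exceeds $s$ because $F$ is a flat, and it is at most $s+2-1$ by (R3). The flat in (3) is $\Cl(F \cup \{x\})$, where $x$ is the given point. The union of the two flats in (4) has rank more than $s+1$, and by (R3) its rank is at most $2(s+1)-s$. Its closure is the required flat.
\end{proof}

\begin{lemma} \label{frames}
A flat of rank $r \ge 1$ contains at most $r-1$ lines of any frame.
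\end{lemma}

\begin{proof}
Suppose that it contains $k \ge 1$ of the $n$ lines. Each of the other lines passes through the joint, so adding it raises the rank by at most one. Hence $n+1 \le r + (n-k)$.
\end{proof}

\section{Upper bounds on the number of joints} \label{uppersec}

\subsection{Joints in dimension $n$}

In this subsection we prove Theorem \ref{upper}. Put
$$ d = 13 L^{1/2+\eps_n}, $$
and suppose for a contradiction that a set $\LL$ of $L$ lines has more than $14L^{3/2+\eps_n} \ge (d+1)L$ joints. Fix one frame at each joint. We say that a joint \emph{uses} the lines of its frame.

As long as some line is used by at least one and at most $d+1$ of the remaining joints, discard these joints. This happens at most once for each line, so a nonempty set $\JJ$ of joints survives. From now on, ``joint'' means an element of $\JJ$. We have arranged that
\begin{equation} \label{degree}
\textrm{a line which is used by some joint is used by more than $d+1$ joints.}
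\end{equation}

Let $F$ be a flat. A \emph{class over $F$} is a nonempty set of the form $\JJ \cap (G \setminus F)$, where $G \supset F$ is a flat of rank $\Rank(F)+1$. By Lemma \ref{flats}(3), the classes over $F$ partition $\JJ \setminus F$. We first note an upper and a lower bound for the size of a class.

\begin{lemma} \label{small}
If $\Rank(F) \le n-1$, then every class over $F$ has at most $L$ joints.
\end{lemma}

\begin{proof}
The class lies in a flat $G$ of rank at most $n$. By Lemma \ref{frames}, each of its joints uses a line that is not contained in $G$. This line meets $G$ only in that joint, so different joints give different lines.
\end{proof}

\begin{lemma} \label{big}
Let $F \subset G$ be flats of ranks $r$ and $r+1$, where $r \ge 1$. Suppose that $m$ used lines are contained in $G$ but not in $F$. Then $|\JJ \cap (G \setminus F)| \ge dm/r$. If $m \ge 1$, then also $|\JJ \cap (G \setminus F)| \ge d$.
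\end{lemma}

\begin{proof}
Each of these lines meets $F$ at most once. By \eqref{degree}, it is used by at least $d$ joints in $G \setminus F$. By Lemma \ref{frames}, no joint uses more than $r$ lines in $G$.
\end{proof}

We would like to find larger and larger classes. One large class is not enough to continue an induction, so we keep track of many at once. Call a flat $F$ \emph{$P$-rich} if the classes over $F$ of size at least $P$ contain, between them, at least $4L$ joints.

\begin{lemma} \label{base}
Every used line is $d$-rich.
\end{lemma}

\begin{proof}
Let $l_0$ be a used line. For each joint that uses $l_0$, choose a second line used by that joint. These lines are distinct, since each meets $l_0$ only once, and there are at least $d$ of them. Each spans a plane with $l_0$. Apply Lemma \ref{big}, with $r=2$, to each of the planes that occur. We get classes over $l_0$ of size at least $d$, whose total size is at least $d^2/2 \ge 4L$.
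\end{proof}

The next proposition is the main step.

\begin{prop} \label{square}
Let $3 \le r \le n-1$, and let $F$ be a $P$-rich flat of rank $r-1$, where $dP \ge 8rL$. Then there is a $P'$-rich flat of rank $r$, with
$$ P' = \frac{dP^2}{25\, rL}. $$
\end{prop}

\begin{proof}
Select classes over $F$ of size at least $P$, one at a time, and stop as soon as their total size reaches $4L$. Call them $C_1, \dots, C_k$, and let $C$ be their union. By Lemma \ref{small}, we have $4L \le |C| \le 5L$. In particular,
\begin{equation} \label{fewclasses}
k \le 5L/P.
\end{equation}
Let $F_i = \Cl(F \cup C_i)$. These are distinct flats of rank $r$, and one of them will be the flat we want.

By Lemma \ref{frames}, each $x \in C_i$ uses a line $l(x)$ which is not contained in $F_i$. Then $l(x) \cap F_i = \{x\}$. Define
$$ G(x) = \Cl(F \cup l(x)). $$
This flat contains $x$, so it contains $F_i$. By Lemma \ref{flats}(2), it has rank $r+1$.

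Let $\mathcal G$ be the set of flats $G(x)$ with $x \in C$. For $G \in \mathcal G$, put
$$ \LL_G = \{ l(x) : x \in C,\ G(x) = G \}, \qquad m_G = |\LL_G|, \qquad k_G = |\{ i : F_i \subset G\}| \ge 1. $$
Every line of $\LL_G$ spans $G$ together with $F$, so the sets $\LL_G$ are disjoint. By Lemma \ref{flats}(4), two different flats $F_i, F_j$ lie together in at most one $G \in \mathcal G$. Therefore
\begin{equation} \label{twosums}
\sum_{G \in \mathcal G} m_G \le L \qquad \textrm{and} \qquad \sum_{G \in \mathcal G} k_G(k_G-1) \le k^2.
\end{equation}
A joint $x \in C_i$ is determined by $i$ and $l(x)$. So at most $m_G k_G$ joints $x \in C$ have $G(x) = G$.

Call $G \in \mathcal G$ \emph{large} if $m_G \ge L/k^2$, and \emph{small} otherwise. By \eqref{twosums}, the number of $x \in C$ for which $G(x)$ is small is at most
$$ \sum_{G \textrm{ small}} m_G k_G = \sum_{G \textrm{ small}} m_G + \sum_{G \textrm{ small}} m_G (k_G - 1) \le L + \frac{L}{k^2} \cdot k^2 = 2L. $$
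Thus $G(x)$ is large for at least half of the joints in $C$. So we can fix an index $i$ such that $G(x)$ is large for at least $|C_i|/2 \ge P/2$ joints $x \in C_i$. Let $\mathcal G'$ be the set of large flats containing $F_i$. The lines $l(x)$ with $x \in C_i$ are distinct, and so
\begin{equation} \label{total}
\sum_{G \in \mathcal G'} m_G \ge P/2.
\end{equation}

We check that $F_i$ is $P'$-rich. Let $G \in \mathcal G'$. No line of $\LL_G$ is contained in $F_i$, because such a line spans a flat of rank $r+1$ with $F$. By Lemma \ref{big} and \eqref{fewclasses}, the class $\JJ \cap (G \setminus F_i)$ over $F_i$ has size at least
$$ \frac{d\, m_G}{r} \ge \frac{dL}{rk^2} \ge \frac{dP^2}{25\, rL} = P'. $$
Different flats $G \in \mathcal G'$ give disjoint classes. By \eqref{total}, the total size of these classes is at least $dP/(2r) \ge 4L$.
\end{proof}

\noindent \emph{Proof of Theorem \ref{upper}.} Define
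$$ P_3 = d, \qquad P_{r+1} = \frac{dP_r^2}{25\, rL}, \qquad t_r = \frac{dP_r}{50\, rL}. $$
Then
$$ t_3 = \frac{d^2}{150 L} \ge L^{2\eps_n} \ge 1 \qquad \textrm{and} \qquad t_{r+1} = \frac{2r}{r+1}\, t_r^2 \ge t_r^2. $$
In particular $t_r \ge 1$ for all $r$, so the hypothesis $dP_r \ge 8rL$ of Proposition \ref{square} always holds. Starting from Lemma \ref{base} and applying the proposition for $r = 3, \dots, n-1$, we obtain a $P_n$-rich flat of rank $n-1$. By Lemma \ref{small}, $P_n \le L$. Hence
$$ t_n \le \frac{d}{50n} < L^{1/2+\eps_n}. $$
On the other hand, $2^{n-2}\eps_n = 1/2 + \eps_n$, so
$$ t_n \ge t_3^{\,2^{n-3}} \ge L^{2^{n-2} \eps_n} = L^{1/2+\eps_n}. $$
This contradiction proves the theorem. \hfill $\square$

\subsection{Joints in dimension three}

Here we prove the upper bound in Theorem \ref{three}. Suppose that $\LL$ has $J$ three-dimensional joints, and fix a frame at each of them. The frames are the edges of a $3$-uniform hypergraph with vertex set $\LL$. It is linear and has $J$ edges, because two lines share at most one point.

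For each plane $\pi$ and each line $l \in \LL$ contained in $\pi$, choose a color $\chi_\pi(l) \in \{0,1\}$, uniformly and independently. Keep a frame if each pair $l, l'$ of its lines satisfies $\chi_\pi(l) \ne \chi_\pi(l')$, where $\pi$ is the plane spanned by $l$ and $l'$. The three pairs in a frame span three different planes, by Lemma \ref{frames}. So each frame is kept with probability $1/8$, and some choice of colors keeps at least $J/8$ frames.

Suppose that three kept frames form a triangle, with pairwise intersections $l_1, l_2, l_3$. These three lines meet in pairs at three different joints. Hence $l_3$ has two points in the plane $\pi$ spanned by $l_1$ and $l_2$, and so $l_3 \subset \pi$. Now all three pairs span $\pi$, so the colors $\chi_\pi(l_1), \chi_\pi(l_2), \chi_\pi(l_3)$ are pairwise different. This is impossible with two colors. The kept frames are therefore triangle free, and $J/8 \le \rs(L)$.

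\section{Constructing matroids with many joints in every dimension} \label{lowersec}

Our matroids are built from $n$-uniform hypergraphs. The vertices will become lines, and the edges will become joints. Let $H$ be such a hypergraph, with vertex set $V$. For $A \subset V$, define
$$ \xi(A) = \sum_{h \in H} (|h \cap A| - 1)_+ \qquad \textrm{and} \qquad \delta(A) = 2|A| - \xi(A), $$
where $z_+ = \max(z,0)$. The number $\delta(A)$ is a first guess at the rank of the lines in $A$: each line contributes $2$, and $j$ lines through a common point save $j-1$.

Let $K$ be a positive integer. We say that $H$ is \emph{$K$-sparse} if the following hold.
\begin{enumerate}
\item[(S1)] $\delta(A) \ge 3$ whenever $2 \le |A| \le K$.
\item[(S2)] $\delta(A) \ge n+1$ whenever $|A| \le K$ and $A$ contains an edge.
\item[(S3)] $\delta(A) \ge n+1$ whenever $K < |A| \le 2K$.
\end{enumerate}
Nothing is assumed about sets with more than $2K$ vertices. This is essential, since $\delta(V)$ is very negative in our examples.

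\begin{prop} \label{matroid}
Let $n \ge 3$, and let $H$ be a $K$-sparse $n$-uniform hypergraph with $L$ vertices and $J \ge 1$ edges. Then there is a simple matroid of rank $n+1$ containing $L$ lines with at least $J$ joints of dimension $n$.
\end{prop}

\begin{prop} \label{hyper}
Sparse hypergraphs with many edges exist, in the following two senses.
\begin{enumerate}
\item Every linear, triangle free, $3$-uniform hypergraph is $2$-sparse.
\item Let $L$ be larger than an absolute constant, let $3 \le n \le \frac15 \log L$, and let $K = \lceil 2n \log L \rceil$. There is a $K$-sparse $n$-uniform hypergraph with $L$ vertices and at least $L^{3/2}/(15 n^2 \sqrt K)$ edges.
\end{enumerate}
\end{prop}

Combining Proposition \ref{matroid} with part (1) gives the lower bound in Theorem \ref{three}. Combining it with part (2) gives Theorem \ref{lower}.

\subsection{Matroids from sparse hypergraphs}

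In this subsection we prove Proposition \ref{matroid}. The ground set $E$ consists of the edges of $H$, together with $n+1$ new \emph{private} points for each vertex $v \in V$. Let $l_v \subset E$ consist of the edges containing $v$ and the private points of $v$. The $L$ sets $l_v$ are distinct.

For $A \subset V$, write $U(A) = \bigcup_{v \in A} l_v$. An edge $h$ belongs to exactly $|h \cap A|$ of the sets in this union, so $|U(A)| = \sum_{v \in A} |l_v| - \xi(A)$. For $X \subset E$, define
\begin{equation} \label{deff}
f(A,X) = \delta(A) + |X \setminus U(A)| = |X \cup U(A)| - \sum_{v \in A} (|l_v| - 2).
\end{equation}
Our rank function is
$$ \Rank(X) = \min \Big\{ n+1,\ \min_{|A| \le K} f(A,X) \Big\}. $$

\begin{lemma}
This is the rank function of a simple matroid.
\end{lemma}

\begin{proof}
We have $f(\emptyset, X) = |X|$. If $1 \le |A| \le K$, then $f(A,X) \ge \delta(A) \ge 2$, by (S1) and the fact that $\delta(\{v\}) = 2$. This gives (R1), and it also shows that $\Rank(X) = |X|$ for $|X| \le 2$. Axiom (R2) holds because $f(A,X)$ is increasing in $X$.

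We turn to (R3). If $\Rank(X) = n+1$, then $\Rank(X \cup Y) = \Rank(X)$, and (R3) follows from (R2). The same applies to $Y$. So we may assume that $\Rank(X) = f(A,X)$ and $\Rank(Y) = f(B,Y)$, where $|A|, |B| \le K$.

The union of $X \cup U(A)$ and $Y \cup U(B)$ is $(X \cup Y) \cup U(A \cup B)$. Their intersection contains $(X \cap Y) \cup U(A \cap B)$. The last expression in \eqref{deff} therefore gives
\begin{equation} \label{submod}
f(A \cup B, X \cup Y) + f(A \cap B, X \cap Y) \le f(A,X) + f(B,Y).
\end{equation}
Since $|A \cap B| \le K$, we have $\Rank(X \cap Y) \le f(A \cap B, X \cap Y)$. We also have
$$ \Rank(X \cup Y) \le f(A \cup B, X \cup Y). $$
Indeed, if $|A \cup B| \le K$, this is true by definition. Otherwise $K < |A \cup B| \le 2K$, and the right side is at least $n+1$ by (S3). Now (R3) follows from \eqref{submod}.
\end{proof}

Next we check that each $l_v$ is a line. It has at least two points and $f(\{v\}, l_v) = 2$, so it has rank $2$. Let $X = l_v \cup \{x\}$ with $x \notin l_v$, and let $|A| \le K$. If $v \notin A$, then $U(A)$ misses the private points of $v$, so $f(A,X) \ge n+1$. If $A = \{v\}$, then $f(A,X) = 3$. If $|A| \ge 2$, then $f(A,X) \ge 3$ by (S1). So $\Rank(X) = 3$, and $l_v$ is a flat.

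Finally, let $h$ be an edge. As a point of $E$, it lies on the $n$ lines $l_v$ with $v \in h$, whose union is $U(h)$. Let $|A| \le K$. If $A$ omits a vertex of $h$, then $U(A)$ misses the private points of that vertex, so $f(A, U(h)) \ge n+1$. If $A \supset h$, then $f(A,U(h)) \ge n+1$ by (S2). Thus $\Rank(U(h)) = n+1$, and $h$ is an $n$-dimensional joint. This proves Proposition \ref{matroid}.

\subsection{Sparse hypergraphs}

In this subsection we prove Proposition \ref{hyper}.

\vskip5pt

\noindent \emph{Proof of part (1).} Condition (S1) is linearity, and (S2) is vacuous. For (S3), we need $\xi(A) \le 2$ when $|A| = 3$ and $\xi(A) \le 4$ when $|A| = 4$.

If $A$ contains no edge, then the two-element sets $h \cap A$ form a simple triangle free graph on $A$ with $\xi(A)$ edges, and both bounds follow. If $A$ is an edge, then $\xi(A) = 2$ by linearity. In the remaining case $A = h \cup \{v\}$, where $h$ is an edge. Any other edge that contributes to $\xi(A)$ meets $A$ in $v$ and exactly one vertex of $h$. Two such edges would form a triangle with $h$, so $\xi(A) \le 3$. \hfill $\square$

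\vskip5pt

\noindent \emph{Proof of part (2).} We have $K \le (\log L)^2$, and all $o(1)$ terms below are uniform in $n$. Put
$$ \eta = \frac{1}{7\sqrt K}, \qquad N = \Big\lfloor \frac{\eta L^{3/2}}{n^2} \Big\rfloor, \qquad \lambda_a = \frac{\sqrt L}{\eta a} \quad (1 \le a \le 2K). $$
For large $L$, we have $2 \le \lambda_a \le L$ and $\lambda_a a n/L \le 1$.

Let $V$ be a set of $L$ vertices. Choose $n$-element subsets $h_1, \dots, h_N$ of $V$ uniformly and independently. Define $\xi$ and $\delta$ from this list, counting repetitions. We will delete $o(N)$ edges to make it $K$-sparse. Note that deleting an edge never decreases any $\delta(A)$.

Fix $A \subset V$ with $|A| = a \le 2K$, where $a \ge 1$. The probability that $|h_i \cap A| = j$ is at most $\binom aj (n/L)^j \le (an/L)^j/j!$. Since $\lambda_a an/L \le 1$,
$$ \EE\, \lambda_a^{(|h_i \cap A|-1)_+} \le 1 + \sum_{j \ge 2} \lambda_a^{j-1} \frac{(an/L)^j}{j!} \le 1 + \lambda_a \Big( \frac{an}{L} \Big)^2. $$
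By independence,
\begin{equation} \label{moment}
\EE\, \lambda_a^{\xi(A)} \le \exp \big( N \lambda_a (an/L)^2 \big) \le e^a.
\end{equation}
We sum this over all sets of size $a$. Using $e^2\eta^2 a \le 2e^2/49 < 1/e$, we get, for any integer $s$,
\begin{equation} \label{sumA}
\sum_{|A| = a} \EE\, \lambda_a^{s - \delta(A)} \le \Big( \frac{eL}{a} \Big)^a e^a \lambda_a^{s-2a} = (e^2 \eta^2 a)^a \lambda_a^s \le e^{-a} \lambda_a^s.
\end{equation}
Now we treat the three conditions in turn.

\vskip5pt

{\bf Condition (S3).} Apply \eqref{sumA} with $s = n$. By Markov's inequality, the probability that some $A$ with $K < |A| \le 2K$ has $\delta(A) \le n$ is at most
$$ \sum_{a > K} e^{-a} L^n \le e^{-K} L^n \le L^{-n}. $$
So (S3) holds with probability $1 - o(1)$, and it survives any deletions.

\vskip5pt

{\bf Condition (S1).} Let
$$ Z = \sum_{2 \le |A| \le K} (3 - \delta(A))_+. $$
For an integer $z$ and $\lambda \ge 2$, we have $(3-z)_+ \le \lambda^{2-z}$. So \eqref{sumA} with $s=2$ gives
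$$ \EE Z \le \sum_{a=2}^{K} e^{-a} \lambda_a^2 \le 49KL = o(N). $$
If a set $A$ violates (S1), then some edge meets $A$ in at least two vertices. Deleting that edge lowers $Z$ by at least one. Hence (S1) can be achieved with at most $Z$ deletions. After that there are no repeated edges, since two vertices of a repeated edge would violate (S1).

\vskip5pt

{\bf Condition (S2).} Call $h_i$ \emph{bad} if, before any deletions, some set $A \supset h_i$ with $|A| \le K$ has $\delta(A) \le n$. Condition on $h_i$, and consider a set $A \supset h_i$ of size $a = n+b \le K$. Let $\xi'(A)$ be the contribution of the other $N-1$ edges to $\xi(A)$. Since $h_i$ contributes $n-1$,
$$ \delta(A) = n + 1 + 2b - \xi'(A). $$
Thus $\delta(A) \le n$ requires $\xi'(A) \ge 2b+1$. The bound \eqref{moment} also holds for $\xi'$, so this has probability at most $e^a \lambda_a^{-2b-1}$. There are at most $L^b/b!$ choices of $A$. Using $a^b/b! \le e^a$ and $a \le K$, we find that $h_i$ is bad with probability at most
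\begin{align*}
\sum_{b=0}^{K-n} \frac{L^b}{b!}\, e^a \Big( \frac{\eta a}{\sqrt L} \Big)^{2b+1}
&= \sum_{b=0}^{K-n} \frac{\eta a}{\sqrt L}\, e^a\, \frac{a^b}{b!}\, (\eta^2 a)^b \\
&\le \frac{\eta K}{\sqrt L}\, e^{2n} \sum_{b \ge 0} \Big( \frac{e^2}{49} \Big)^b \le e^{2n} \sqrt{K/L}.
\end{align*}
Since $e^{2n} \le L^{2/5}$, this is $o(1)$. So the expected number of bad edges is $o(N)$. Once they are deleted, (S2) holds, and it survives further deletions.

\vskip5pt

By Markov's inequality, with probability $1-o(1)$ condition (S3) holds and the two rounds of deletions remove at most $N/2$ edges. What remains is a $K$-sparse hypergraph with at least $N/2 \ge L^{3/2}/(15n^2\sqrt K)$ edges. \hfill $\square$

\section{Open problems}

Corollary \ref{limit} determines the limit of the exponents $\alpha_n$, and $\alpha_3 = 2$ by \cite{GS}. The main question left is whether $\alpha_n = 3/2$ for every $n \ge 4$. We have not been able to prove or disprove this for any single $n$. The gap is widest in dimension four, where we have $3/2 \le \alpha_4 \le 5/3$. An example with $L^{3/2+\eps}$ joints would probably have to be highly structured. The proof of Theorem \ref{upper} shows that it would contain many flats that are rich in lines and closed under taking transversals.

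One can also ask about the logarithm in Theorem \ref{lower}. Is $J_n(L) \ge c_n L^{3/2}$ for every fixed $n$? The threshold results in \cite{FKR,AK} suggest that a purely random hypergraph cannot give this, because at that density a single pair of lines should already generate the whole configuration.

\end{document}
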